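\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\BA}{BA}
\DeclareMathOperator{\BD}{BD}
\DeclareMathOperator{\HH}{H}
\newcommand{\RH}{\widetilde{\HH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
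\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}

\title{The top cohomology of congruence subgroups at non-prime levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The top cohomology of a congruence subgroup of $\SL_n(\Z)$ maps naturally to the top homology
of its quotient of the Tits building. The Lee--Szczarba problem asks when this map is an
isomorphism, and its answer is known for prime levels. We solve it for all levels $m$: the map
is onto, and it is an isomorphism exactly when $m \leq 5$. This determines the integral top
cohomology at level $4$ for every $n$. Over other number rings, we determine the integral top
cohomology at prime power levels modulo which all units lift, which includes infinite towers.
The main tool is a presentation of the Steinberg module of an Artinian local ring.
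\end{abstract}

\tableofcontents

\section{Introduction}

Few unstable cohomology groups of congruence subgroups are known integrally in all ranks.
The most accessible one lies in the highest possible degree, and even there the published exact
calculations concern prime levels. This paper treats levels that are not prime.

Let $\cO$ be the ring of integers of a number field $K$. Throughout, we assume that
\begin{equation}\label{eqn:hyp}
\text{$\cO$ is Euclidean, or $\cO$ is a principal ideal domain and $K$ has a real embedding.}
\end{equation}
For a nonzero proper ideal $I$, let $\Gamma_n(I)$ be the kernel of
$\SL_n(\cO) \to \SL_n(\cO/I)$. When $\cO=\Z$ and $I=m\Z$, we write $\Gamma_n(m)$.

\p{Duality}
Let $\cT_n(K)$ be the Tits building, the order complex of the poset of nonzero proper subspaces
of $K^n$. Its top reduced homology is the Steinberg module $\St_n(K)=\RH_{n-2}(\cT_n(K))$.
Let $\nu$ be the virtual cohomological dimension of $\SL_n(\cO)$, which is $\binom n2$ for
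$\cO=\Z$. If $\Gamma_n(I)$ is torsion-free, then Borel--Serre duality \cite{BS} identifies its
top cohomology with a group of coinvariants:
\[\HH^{\nu}(\Gamma_n(I);\Z) \cong \St_n(K)_{\Gamma_n(I)}.\]
This applies to $\Gamma_n(m)$ for $m \geq 3$. In the presence of torsion, it holds after
tensoring with $\Q$.

\p{The Lee--Szczarba map}
Projecting the building to its quotient gives a homomorphism
\begin{equation}\label{eqn:ls}
\St_n(K)_{\Gamma_n(I)} \longrightarrow \RH_{n-2}(\cT_n(K)/\Gamma_n(I)).
\end{equation}
Its target is the top homology of a finite complex, and in particular is free abelian.
The problem is to decide when \eqref{eqn:ls} is an isomorphism.

\p{Previous work}
For $\cO=\Z$, Lee--Szczarba \cite{LS} proved that \eqref{eqn:ls} is an isomorphism at level $3$
and conjectured the same at all prime levels $p$. Miller--Patzt--Putman \cite{MPP} showed that it
is onto for all $p$ and is injective only for $p=2,3,5$. Pal \cite{Pal} studied prime levels over
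Euclidean number rings. At non-prime levels, the closest work is that of Scalamandre \cite{Sca}.
He proved a Solomon--Tits theorem for the complex $\cT_n(R)$ of flags of nonzero proper free
summands of $R^n$, where $R$ is for instance a finite ring. He also found the rank of
\[\St_n(R)=\RH_{n-2}(\cT_n(R))\]
and used it to bound the top cohomology from below.

\p{All levels over $\Z$}
Our first theorem settles the problem for $\SL_n(\Z)$.

\begin{maintheorem}\label{thm:Z}
Let $n,m \geq 2$. The map
\[\St_n(\Q)_{\Gamma_n(m)} \longrightarrow \RH_{n-2}(\cT_n(\Q)/\Gamma_n(m))\]
is onto, and it is an isomorphism precisely when $m \leq 5$. In particular,
\[\HH^{\binom n2}(\Gamma_n(4);\Z) \cong \St_n(\Z/4).\]
\end{maintheorem}

Thus the top cohomology at level $4$ has no torsion, and Scalamandre's lower bound is exact
there. Table \ref{table} lists the first few ranks. The prime cases of Theorem \ref{thm:Z} are
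due to \cite{LS,MPP}. We quote \cite{MPP} for injectivity at $m=5$ and prove everything else.

\begin{table}[ht]
\centering
\begin{tabular}{c|rrrrr}
$n$ & 2 & 3 & 4 & 5 & 6\\
\hline
rank & 5 & 113 & 10879 & 4324129 & 6984271295
\end{tabular}
\caption{The rank of the free abelian group $\HH^{\binom n2}(\Gamma_n(4);\Z)$.}
\label{table}
\end{table}

\p{Prime power levels over number rings}
The level $4$ calculation is an instance of the following theorem. Here $\binom{n}{j}_q$ is the
Gaussian binomial coefficient.

\begin{maintheorem}\label{thm:O}
Let $\cO$ satisfy \eqref{eqn:hyp}, let $I$ be a nonzero proper ideal, and let $n \geq 2$.
Then \eqref{eqn:ls} is onto. Assume in addition that $I=\fp^k$ for a prime ideal $\fp$ of norm
$q$ and that $\cO^\times \to (\cO/I)^\times$ is onto. Then \eqref{eqn:ls} is an isomorphism
\[\St_n(K)_{\Gamma_n(I)} \cong \St_n(\cO/I).\]
This group is free abelian of rank $s_n$, where $s_0=1$ and
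\[s_n=\sum_{j=1}^n (-1)^{j-1}\, q^{(k-1)j(n-j)} \binom{n}{j}_{\!q}\, s_{n-j}.\]
\end{maintheorem}

When $\cO^\times$ is infinite, the hypothesis can hold for all $k$ at once.

\begin{example}
Let $\cO=\Z[\sqrt2]$ and $\fp=(3-\sqrt2)$, so $\cO/\fp^k \cong \Z/7^k$. The unit $-1-\sqrt2$
reduces to $-11$ in $\Z/49$. This is a primitive root modulo $7$, and
$11^6 \equiv 15 \pmod{49}$, so the unit generates $(\cO/\fp^k)^\times$ for every $k$.
The groups $\Gamma_n(\fp^k)$ are torsion-free. Hence
\[\HH^{n^2-1}(\Gamma_n(\fp^k);\Z) \cong \St_n(\Z/7^k)
\qquad \text{for all $n \geq 2$ and $k \geq 1$.}\]
\end{example}

\begin{remark}
For $\cO \neq \Z$, Theorem \ref{thm:O} gives only a sufficient condition for injectivity.
We do not classify the levels at which \eqref{eqn:ls} is injective for those rings.
\end{remark}

\p{A presentation}
Given a basis $v_1,\ldots,v_n$ of $R^n$, its \emph{apartment class} is the cycle
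\begin{equation}\label{eqn:apartment}
\cA(v_1,\ldots,v_n)=\sum_{\sigma \in S_n} \operatorname{sgn}(\sigma)
\bigl(\Span{v_{\sigma(1)}} \subset \cdots \subset \Span{v_{\sigma(1)},\ldots,v_{\sigma(n-1)}}\bigr).
\end{equation}
Injectivity in Theorem \ref{thm:O} comes from knowing all relations among these classes.

\begin{maintheorem}\label{thm:presentation}
Let $R$ be a commutative local ring with nilpotent maximal ideal and let $n \geq 2$. The abelian
group $\St_n(R)$ is generated by the apartment classes, subject only to the following relations.
\begin{itemize}
\item $\cA(v_1,\ldots,v_n)$ is antisymmetric, and is unchanged when a $v_i$ is multiplied by a unit.
\item $\cA(v_1,v_2,v_3,\ldots)=\cA(v_1,v_1+v_2,v_3,\ldots)+\cA(v_1+v_2,v_2,v_3,\ldots)$.
\end{itemize}
\end{maintheorem}

Bykovski\u{\i} \cite{Byk} proved this presentation for $R=\Z$, and Kupers--Miller--Patzt--Wilson
\cite{KMPW} proved it for the Gaussian and Eisenstein integers. Xu \cite{Xu} studied related
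presentations and showed that this one fails for the semilocal ring $\Z_{(6)}$.

\p{Outline}
In \S\ref{sec:frames} we prove an acyclicity theorem for complexes of augmented frames over
local rings. The new argument is in \S\ref{sec:local}. It encodes cycles by directed graphs and
shortens a circuit of the graph until a general position argument applies.

In \S\ref{sec:ls} we deduce Theorems \ref{thm:Z}--\ref{thm:presentation}. The method of comparing
augmented frames with the building is due to Church--Putman \cite{CP}. From \cite{MPP} we take
the description of the quotient building by oriented summands, the device for imposing a
determinant condition on frames, and the idea of producing kernel from the case $n=2$.

\section{Complexes of frames over local rings}\label{sec:frames}

In this section, $n \geq 1$ and $R$ is a commutative local ring with nilpotent maximal ideal
$\fm$ and residue field $F$. The image of $v \in R^n$ in $F^n$ is written $\bar v$.

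\subsection{Frames and augmented frames}

A \emph{line} in $R^n$ is a submodule $Rv$ with $\bar v \neq 0$.

\begin{definition}
For a subspace $W \subset F^n$, let $\B_n(R;W)$ be the simplicial complex whose simplices are the
sets of lines $\{Rv_1,\ldots,Rv_k\}$ with $\bar v_1,\ldots,\bar v_k$ linearly independent
modulo $W$. Set $\B_n(R)=\B_n(R;0)$.
\end{definition}

\begin{definition}
The complex $\BA_n(R)$ is obtained from $\B_n(R)$ by adding the \emph{additive simplices}
$\{Ra,Rb,R(a+b),Rv_3,\ldots,Rv_k\}$, where $k \geq 2$ and
$\bar a,\bar b,\bar v_3,\ldots,\bar v_k$ are linearly independent.
\end{definition}

The goal of this section is the following.

\begin{proposition}\label{prop:acyclic}
We have $\RH_j(\BA_n(R))=0$ for $j \leq n-1$.
\end{proposition}

We will calculate in the exterior algebra over $\Z$ with one generator $[v]$ for each line $Rv$.
Let $\partial$ be the graded derivation with $\partial[v]=1$. The augmented oriented chain complex
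of each complex above is a subcomplex of this algebra. A product of $k$ generators has
\emph{length} $k$ and represents a $(k-1)$-simplex.

Since $\B_n(R;W)$ is the complex of independent sets of a matroid of rank $n-\dim W$, its reduced
homology lies in length $n-\dim W$. See \cite{Bj}; infinite matroids are handled by passing to a
direct limit. Let $Z(W)$ be its group of cycles of that length, so $Z(F^n)=\Z$. A product of
cycles is a cycle. It therefore lies in $Z(W)$ as soon as each of its monomials reduces to a
basis of $F^n/W$, a fact we will use without comment.

For $\bar a$ and $\bar b$ independent, set
\[\Delta(a,b)=\partial\bigl([a][b][a+b]\bigr)=[a][b]+[b][a+b]-[a][a+b].\]
A \emph{triangle cycle} is a cycle $\Delta(a,b)\,\zeta$ with $\zeta \in Z(\Span{\bar a,\bar b})$.
Let $Z' \subset Z(0)$ be the span of the triangle cycles.

\begin{lemma}\label{lem:key}
We have $Z'=Z(0)$.
\end{lemma}

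We first explain why this is enough.

\begin{proof}[Proof of Proposition \ref{prop:acyclic}, given Lemma \ref{lem:key}]
An additive simplex contains exactly one triple of lines with dependent reductions. Deleting
a member of that triple leaves a simplex of $\B_n(R)$. The relative chain complex of
$(\BA_n(R),\B_n(R))$ thus has one summand for each triple $\{Ra,Rb,R(a+b)\}$. This summand is the
augmented chain complex of $\B_n(R;\Span{\bar a,\bar b})$, shifted by $3$. The relative homology
is therefore concentrated in length $n+1$, that is, in dimension $n$.

It follows that $\RH_j(\B_n(R)) \to \RH_j(\BA_n(R))$ is onto for $j \leq n-1$. Its source is zero
for $j<n-1$. For $j=n-1$, its source is spanned by the cycles
$\Delta(a,b)\zeta=\partial([a][b][a+b]\zeta)$, which bound in $\BA_n(R)$.
\end{proof}

\subsection{Preliminary results on cycles}

We need three lemmas. The first concerns complete join complexes in the sense of
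Hatcher--Wahl \cite{HW}.

\begin{lemma}\label{lem:join}
Let $X$ be a simplicial complex and let $\pi$ be a surjection from a set $S$ to the vertices
of $X$. Let $\widetilde X$ be the complex of subsets of $S$ that $\pi$ maps bijectively to
simplices. Every cycle of $X$ lifts to a cycle of $\widetilde X$. Every cycle of $\widetilde X$
killed by $\pi_\ast$ is a sum of cycles $([x]-[y])\,\zeta$, where $\pi(x)=\pi(y)$ and $\zeta$ is
a cycle in the link of $x$.
\end{lemma}

\begin{proof}
A section $\iota$ of $\pi$ is a simplicial map, which gives the first claim. For $x$ outside the
image of $\iota$, set $\delta_x=[x]-[\iota\pi(x)]$. For each vertex $v$ of $X$, the elements
$[\iota(v)]$ and $\delta_x$ with $\pi(x)=v$ form a basis of $\Z[\pi^{-1}(v)]$. Hence the augmented
chains decompose as
\[\widetilde C_\bullet(\widetilde X)=\bigoplus_D \Bigl(\prod_{x \in D}\delta_x\Bigr)\cdot
\iota_\ast\widetilde C_\bullet\bigl(\operatorname{Link}_X \pi(D)\bigr),\]
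where $D$ ranges over the possibly empty simplices that avoid the image of $\iota$.
Since $\partial\delta_x=0$, the summands are subcomplexes. The map $\pi_\ast$ is an isomorphism on
the summand with $D=\emptyset$ and is zero on the others. The second claim follows.
\end{proof}

The second lemma describes the cycles over a field. Generators of this kind appear in
\cite[\S 2.3]{MPP}; we include a direct proof.

\begin{lemma}\label{lem:field}
Assume that $R=F$.
\begin{itemize}
\item[(a)] We have $Z'=Z(0)$.
\item[(b)] Let $c_1,\ldots,c_k$ be a basis of $W \subset F^n$. Then $Z(W)$ is spanned by cycles
of two kinds. Those of the first kind are $\Delta(a,b)\,\zeta$, with $a,b$ independent modulo
$W$ and $\zeta \in Z(W+\Span{a,b})$. Those of the second kind are
\[\prod_{j=k+1}^n \bigl([c_j+c_{s(j)}]-[c_j]\bigr),\]
where $c_1,\ldots,c_n$ is a basis of $F^n$ and $1 \leq s(j)<j$.
\end{itemize}
\end{lemma}

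\begin{proof}
We prove (a) by induction on $n$. For $n=1$, the complex is a point and $Z(0)=0$. Let $n \geq 2$.
Fix a nonzero linear form $\phi$ with kernel $H$. Call a line \emph{outer} if it does not lie in
$H$, and represent outer lines by vectors with $\phi=1$. Consider a nonzero $\zeta \in Z(0)$, and
let $r \geq 1$ be the largest number of outer lines in one of its monomials. Write the part of
$\zeta$ with $r$ outer lines as
\[\sum_{\tau=\{a_1,\ldots,a_r\}} [a_1]\cdots[a_r]\,\zeta_\tau,\]
where the $\zeta_\tau$ involve only lines in $H$. Inspecting the terms of $\partial\zeta$ with
$r$ outer lines shows that each $\zeta_\tau$ is a cycle. If $r \geq 2$, then the triangle cycle
\[\Delta(a_1,-a_2)\prod_{j=3}^r\bigl([a_j]-[a_j-a_1]\bigr)\cdot\zeta_\tau\]
equals $[a_1]\cdots[a_r]\zeta_\tau$ plus terms with fewer outer lines. Subtracting such cycles
reduces us to $r=1$. Now $\zeta=\sum_a [a]\zeta_a$, and $\partial\zeta=0$ gives
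$\sum_a\zeta_a=0$. Thus $\zeta=\sum_a([a]-[a_0])\zeta_a$ for any outer $a_0$. By induction, each
$\zeta_a$ is a combination of triangle cycles for $H$, so $\zeta \in Z'$.

We prove (b) by descending induction on $k$, the case $k=n$ being the empty product. For $k<n$,
apply Lemma \ref{lem:join} to the map $\B_n(F;W) \to \B_{n-k}(F)$ given by projecting to $F^n/W$.
By (a), the top cycles of the target are spanned by triangle cycles. A linear section lifts these
to cycles of the first kind. What remains is spanned by cycles $([x+w]-[x])\zeta$ with $w \in W$
and $\zeta \in Z(W+\Span{x})$. Expanding $w$ in the basis $c_1,\ldots,c_k$ and telescoping,
we can assume that $w=\lambda c_i$ with $\lambda \neq 0$. Set $c_{k+1}=\lambda^{-1}x$ and
$s(k+1)=i$, and apply the inductive hypothesis to $\zeta$.
\end{proof}

The third lemma holds for general $R$.

\begin{lemma}\label{lem:circuit}
For some $r \geq 2$, let $x_1,\ldots,x_r \in R^n$ have independent reductions. Let
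$w=x_1+\cdots+x_r$ and let $\zeta \in Z(\Span{\bar x_1,\ldots,\bar x_r})$. Then
$\partial([x_1]\cdots[x_r][w])\,\zeta \in Z'$.
\end{lemma}

\begin{proof}
For $r=2$ this is a triangle cycle. For $r \geq 3$, set $y=x_1+x_2$ and $\alpha=[x_1][x_2]$ and
$\beta=[x_3]\cdots[x_r][w]$. Since $[y]$ and $\partial\alpha$ anticommute, the Leibniz rule gives
\[\partial(\alpha\beta)=\partial([y]\alpha)\,\partial\beta+\partial\alpha\,\partial([y]\beta).\]
Multiply by $\zeta$. The first term becomes a triangle cycle, since
$\partial([y]\alpha)=\Delta(x_1,x_2)$. The second lies in $Z'$ by induction, applied to the vectors
$y,x_3,\ldots,x_r$ and the cycle $([x_2]-[x_1])\zeta$.
\end{proof}

\subsection{Generation by triangle cycles}\label{sec:local}

\begin{proof}[Proof of Lemma \ref{lem:key}]
For $d \geq 1$ and a nonzero $c \in F^n$, a \emph{difference of depth $d$ over $c$} is a cycle
$[v+x]-[v]$ with $\bar v=c$ and $x \in \fm^dR^n$. For $e \geq 0$, let $Z_e \subset Z(0)$ be the span
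of the cycles
\begin{equation}\label{eqn:generator}
\delta_1\cdots\delta_k\,\zeta \qquad (0 \leq k \leq n),
\end{equation}
where $\delta_j=[v_j+x_j]-[v_j]$ is a difference of depth $d_j$ over $c_j$, the $c_j$ are
independent, $\zeta \in Z(\Span{c_1,\ldots,c_k})$, and $d_1+\cdots+d_k \geq e$.
We have $Z_0=Z(0)$. Since $\fm$ is nilpotent, $Z_e=0$ for large $e$. So it suffices to prove that
\[Z_e \subset Z'+Z_{e+1}.\]
Neither of the following operations changes \eqref{eqn:generator} modulo $Z_{e+1}$.
\begin{itemize}
\item[(i)] Replacing $\zeta$ by a cycle with the same reduction to $F$. This follows from
Lemma \ref{lem:join}, since two lines with the same reduction give a difference of depth $1$.
\item[(ii)] Adding an element of $\fm^{d_j+1}R^n$ to $x_j$. This changes $\delta_j$ by a difference
of depth $d_j+1$.
\end{itemize}

Call a cycle \emph{standard} if it has the form
\begin{equation}\label{eqn:standard}
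\xi=\prod_{j=1}^n\bigl([v_j+\epsilon_jv_{s(j)}]-[v_j]\bigr),
\end{equation}
where $v_1,\ldots,v_n$ is a basis of $R^n$, where $s$ is a self-map of $\{1,\ldots,n\}$, and where
we are given integers $d_j \geq 0$ with the following properties. We call $j$ \emph{deep} if
$d_j>0$ and \emph{shallow} otherwise.
\begin{itemize}
\item $d_1+\cdots+d_n \geq e$.
\item $\epsilon_j \in \fm^{d_j}$ if $j$ is deep, and $\epsilon_j=1$ if $j$ is shallow.
\item Every periodic orbit of $s$ contains a deep index.
\end{itemize}
By the last property, we can order the indices so that the deep ones come first and $s(j)$ precedes
$j$ for all shallow $j$. Each monomial of $\xi$ thus reduces to a basis of $F^n$, and $\pm\xi$ has the
form \eqref{eqn:generator}.

\medskip\noindent
{\bf Step 1.} \emph{Modulo $Z'+Z_{e+1}$, the group $Z_e$ is spanned by standard cycles.}

\smallskip
Consider a generator \eqref{eqn:generator}. By (i) and Lemma \ref{lem:join}, we can assume that the
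reduction of $\zeta$ is one of the cycles in Lemma \ref{lem:field}(b), and we can choose its lift
freely. A cycle of the first kind has a lift of the form $\Delta(a,b)\zeta'$, and for this lift
\eqref{eqn:generator} is a triangle cycle.

Suppose that the reduction is of the second kind. It supplies a basis $c_1,\ldots,c_n$ of $F^n$
and values $s(j)<j$ for $j>k$. Choose lifts $\tilde c_i \in R^n$. Expand each $x_j$ in the basis
$\tilde c_i$, telescope $\delta_j$ accordingly, and multiply out. In each resulting term, the vector
$v_j$ has been replaced by another lift of $c_j$, and we have $x_j=\epsilon_j\tilde c_{s(j)}$ for
some index $s(j)$ and some $\epsilon_j \in \fm^{d_j}$. Fix such a term and set $v_j=\tilde c_j$ for
$j>k$. By (ii), we can replace $x_j$ with $\epsilon_jv_{s(j)}$. By (i), we can replace $\zeta$ with
$\prod_{j>k}([v_j+v_{s(j)}]-[v_j])$. The result is standard, with deep indices $1,\ldots,k$.

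\medskip\noindent
{\bf Step 2.} \emph{Every standard cycle $\xi$ lies in $Z'+Z_{e+1}$.}

\smallskip
Let $C$ be a shortest periodic orbit of $s$. We induct on its size $r$. If $C=\{j\}$, then $j$ is
deep, so $1+\epsilon_j$ is a unit and the $j^{\text{th}}$ factor of $\xi$ is zero. Assume that
$r \geq 2$.

\smallskip\noindent
\emph{Case 1: every index in $C$ is deep.}
Let $\xi_C$ be the product of the factors indexed by $C$ and let $M=\Span{v_j : j \in C}$.
Then $\xi=\pm\xi_C\,\eta$ with $\eta \in Z(\overline M)$. Set $w=\sum_{j \in C}v_j$. Since $\xi_C$
is a cycle, we have $\xi_C=\partial([w]\xi_C)$. Every monomial of $\xi_C$ has the form
$\pm\prod_{j \in C}[y_j]$ with $y_j \in M$ and $\bar y_j=\bar v_j$. The $y_j$ form a basis of $M$ in
which all coordinates of $w$ are units. After rescaling the $y_j$, we thus have $w=\sum_j y_j$.
Applying Lemma \ref{lem:circuit} to each monomial shows that $\xi \in Z'$.

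\smallskip\noindent
\emph{Case 2: some index in $C$ is shallow.}
Since $C$ also contains a deep index, there is a shallow $i \in C$ such that $j=s(i)$ is deep. Set
\[a=v_j, \qquad b=v_i, \qquad x=\epsilon_jv_{s(j)}.\]
The product $\eta$ of the factors of $\xi$ other than the $i^{\text{th}}$ and $j^{\text{th}}$ lies in
$Z(\Span{\bar a,\bar b})$. For the remaining two factors, expanding both sides gives
\begin{align*}
\bigl([a+x]-[a]\bigr)\bigl([a+b]-[b]\bigr)
={}&\Delta(a,b)-\Delta(a+x,b-x)\\
&+\bigl([b-x]-[b]\bigr)\bigl([a+b]-[a+x]\bigr).
\end{align*}
Multiply by $\eta$. The first two terms on the right become triangle cycles. In the last term,
(i) allows us to replace $[a+x]$ with $[a]$. Modulo $Z'+Z_{e+1}$, we obtain
\[\xi \equiv \pm\bigl([v_i-\epsilon_jv_{s(j)}]-[v_i]\bigr)\bigl([v_j+v_i]-[v_j]\bigr)\,\eta.\]
Up to sign this is again a standard cycle. Its data agree with those of $\xi$ except that
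\[(s'(i),\epsilon'_i,d'_i)=(s(j),-\epsilon_j,d_j)
\qquad\text{and}\qquad (s'(j),\epsilon'_j,d'_j)=(i,1,0).\]
Indeed, the total depth is unchanged. The periodic orbits of $s'$ are those of $s$, except that $C$
is replaced by $C\setminus\{j\}$, which contains the deep index $i$. This orbit has size $r-1$, so
the inductive hypothesis applies.
\end{proof}

\section{The Lee--Szczarba map}\label{sec:ls}

After some preliminaries in \S\ref{sec:prelim}, we prove Theorem \ref{thm:presentation} in
\S\ref{sec:proofC}, Theorem \ref{thm:O} in \S\ref{sec:proofB}, and Theorem \ref{thm:Z} in
\S\ref{sec:proofA}.

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Maps of posets}

We use the following form of Quillen's fiber theorem \cite{Q}. For a map of posets
$f\colon X \to Y$, write $f_{\leq y}=\{x : f(x) \leq y\}$.

\begin{lemma}\label{lem:fiber}
Let $Y$ be finite-dimensional. Assume that for all $y \in Y$, the join $f_{\leq y} \ast Y_{>y}$ has
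no reduced homology below degree $N$. Then $f_\ast\colon \RH_j(X) \to \RH_j(Y)$ is bijective for
$j<N$ and onto for $j=N$.
\end{lemma}

\begin{proof}
Order $X \sqcup Y$ by adding the relations $x<y$ for $f(x) \leq y$. This poset deformation retracts
to $Y$ by a map that restricts to $f$ on $X$. Build it from $X$ by adding the elements of $Y$ in order
of decreasing height. The element $y$ is attached along $f_{\leq y} \ast Y_{>y}$. Thus the pair
$(X \sqcup Y,X)$ has no homology in degrees at most $N$.
\end{proof}

\subsubsection{Oriented buildings}

Let $R$ be a finite product of commutative local rings, so projective modules of constant rank are
free. Let $U \subset R^\times$ be a subgroup containing $-1$. An \emph{orientation} of a free
$R$-module $M$ of rank $k$ is the $U$-orbit of a generator of $\wedge^kM$.

\begin{definition}
Let $\cT_n(R,U)$ be the poset of oriented nonzero proper free summands of $R^n$, where one is smaller
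than another if the underlying summands are strictly nested. We use the same notation for its
order complex.
\end{definition}

\begin{definition}
Let $\BD_n(R,U)$ be the complex whose simplices are the sets $\{Uv_1,\ldots,Uv_k\}$ such that
$v_1,\ldots,v_k$ is part of a basis of $R^n$ with determinant in $U$.
\end{definition}

The determinant condition is vacuous for $k<n$. We have $\cT_n(R,R^\times)=\cT_n(R)$. A basis of
$R^n$ has an apartment class in $\cT_n(R,U)$: in \eqref{eqn:apartment}, orient each summand by the
wedge of the basis vectors that span it.

\begin{lemma}\label{lem:bd}
We have $\RH_j(\BD_n(R,U))=0$ for $j<n-1$.
\end{lemma}

\begin{proof}
For $n=1$ the complex is a point, so let $n \geq 2$. Let $X$ be the complex defined in the same way
without the determinant condition. By van der Kallen \cite[Theorem 2.6]{vdK}, the poset of nonempty
ordered partial bases of $R^n$ has no reduced homology below degree $n-1$. The poset of simplices of
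$X$ is a retract of it, as one sees by totally ordering the vertices of $X$ and choosing a
representative of each. So the conclusion holds for $X$.

The two complexes have the same $(n-2)$-skeleton. It remains to fill in $\BD_n(R,U)$ the boundary of
a top simplex $\{Uv_1,\ldots,Uv_n\}$ of $X$. As in \cite{MPP}, we cone it off from
$w=d^{-1}(v_1+\cdots+v_n)$, where $d=\det(v_1,\ldots,v_n)$. Replacing any $v_i$ with $w$ gives
determinant $1$, so this cone lies in $\BD_n(R,U)$.
\end{proof}

\begin{proposition}\label{prop:span}
For $n \geq 2$, the reduced homology of $\cT_n(R,U)$ lies in degree $n-2$. It is spanned by the
apartment classes of the bases of determinant $1$.
\end{proposition}

\begin{proof}
We induct on $n$. Let $X$ be the poset of simplices of the $(n-2)$-skeleton of $\BD_n(R,U)$, and let
$f\colon X \to \cT_n(R,U)$ send a simplex to its span, oriented by the wedge of its vectors. For $y$
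of rank $k$, we have
\[f_{\leq y} \cong \BD_k(R,U) \qquad\text{and}\qquad \cT_n(R,U)_{>y} \cong \cT_{n-k}(R,U).\]
By Lemma \ref{lem:bd} and induction, these have no reduced homology below degrees $k-1$ and $n-k-2$,
respectively. Here $\cT_1(R,U)$ is empty. So Lemma \ref{lem:fiber} applies with $N=n-2$.
By Lemma \ref{lem:bd} again, the reduced homology of $X$ lies in degree $n-2$ and is spanned by the
boundaries of the top simplices of $\BD_n(R,U)$. Up to sign, $f$ sends these to apartment classes.
Rescaling one vector by an element of $U$ makes the determinant $1$.
\end{proof}

For $U=R^\times$, Proposition \ref{prop:span} is due to Scalamandre \cite{Sca}.

\subsubsection{The quotient building}

\begin{lemma}\label{lem:quotient}
Let $R=\cO/I$ and let $U$ be the image of $\cO^\times$ in $R^\times$. Reduction modulo $I$ induces an
isomorphism $\cT_n(K)/\Gamma_n(I) \cong \cT_n(R,U)$. It takes the apartment class of a basis of
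$\cO^n$ to the apartment class of the reduced basis.
\end{lemma}

\begin{proof}
A subspace of $K^n$ meets $\cO^n$ in a free summand $M$. A generator of the top exterior power of $M$
is unique up to $\cO^\times$, so it orients $M/IM$. This defines the map, and the claim about
apartments is clear.

Fix the ranks occurring in a flag. The group $\SL_n(\cO)$ is transitive on the flags of this type in
$\cT_n(K)$; let $P$ be the stabilizer of the standard one. The group $\SL_n(R)$ is transitive on the
flags of this type in $\cT_n(R,U)$. To see this, take an adapted basis and rescale one vector in each
block, using the last block to make the determinant $1$. The stabilizer $\overline P$ of the standard
oriented flag consists of the block triangular matrices in $\SL_n(R)$ whose diagonal blocks have
determinants in $U$.

Each $\SL_k(R)$ is generated by elementary matrices, so $\SL_k(\cO) \to \SL_k(R)$ is onto. Also,
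elements of $U$ with product $1$ lift to units of $\cO$ with product $1$. Hence $P$ maps onto
$\overline P$, and $\Gamma_n(I)\backslash\SL_n(\cO)/P \to \SL_n(R)/\overline P$ is a bijection.
\end{proof}

\subsection{The presentation}\label{sec:proofC}

\begin{proof}[Proof of Theorem \ref{thm:presentation}]
Let $\BA_n(R)'$ be the subcomplex of $\BA_n(R)$ consisting of the simplices that do not span $R^n$.
The relative chains are generated by the frames of $R^n$ in dimension $n-1$ and by the spanning
additive simplices in dimension $n$. The relative boundary of $[a][b][a+b][v_3]\cdots[v_n]$ is
$\Delta(a,b)[v_3]\cdots[v_n]$. Thus $\HH_{n-1}(\BA_n(R),\BA_n(R)')$ is the group defined by the
presentation in the theorem. Consider the composition
\[\HH_{n-1}(\BA_n(R),\BA_n(R)') \xrightarrow{\ \partial\ } \RH_{n-2}(\BA_n(R)')
\xrightarrow{\ f_\ast\ } \St_n(R),\]
where $f$ sends a simplex to its span. Up to a global sign, it takes each frame to its apartment
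class.

The map $\partial$ is an isomorphism by Proposition \ref{prop:acyclic}. For a summand $y$ of rank
$k$, the same proposition shows that $f_{\leq y} \cong \BA_k(R)$ has no reduced homology below degree
$k$. By Proposition \ref{prop:span}, the poset $\cT_n(R)_{>y} \cong \cT_{n-k}(R)$ has none below degree
$n-k-2$. Lemma \ref{lem:fiber} with $N=n-1$ now shows that $f_\ast$ is an isomorphism.
\end{proof}

\subsection{Number rings}\label{sec:proofB}

\begin{proof}[Proof of Theorem \ref{thm:O}]
Set $R=\cO/I$ and $\Gamma=\Gamma_n(I)$. A basis of $R^n$ of determinant $1$ lifts to a basis of
$\cO^n$. So Proposition \ref{prop:span} and Lemma \ref{lem:quotient} show that \eqref{eqn:ls} is onto.

Now assume that $I=\fp^k$ and that $\cO^\times \to R^\times$ is onto. By Lemma \ref{lem:quotient}, the
target of \eqref{eqn:ls} is $\St_n(R)$. We construct an inverse. Given a basis of $R^n$, choose a basis
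of $\cO^n$ that reduces to the same ordered tuple of lines, and take its apartment class in
$\St_n(K)_\Gamma$.

This does not depend on the choice. Indeed, after rescaling by units of $\cO$, two choices are
congruent modulo $I$. Their determinants then differ by a unit congruent to $1$. Rescaling one more
vector makes the two bases differ by an element of $\Gamma$, and none of these rescalings affects an
apartment class.

The relations in Theorem \ref{thm:presentation} hold among apartment classes in $\St_n(K)$. Every basis
of $R^n$ lifts to a basis of $\cO^n$, so every relation lifts as well. By
Theorem \ref{thm:presentation}, we obtain a homomorphism $g\colon \St_n(R) \to \St_n(K)_\Gamma$ that is a
right inverse to \eqref{eqn:ls}. Under \eqref{eqn:hyp}, the module $\St_n(K)$ is spanned by the apartment
classes of bases of $\cO^n$. This is due to Ash--Rudolph \cite{AR} for Euclidean $\cO$ and to
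Church--Farb--Putman \cite{CFP} in the remaining cases. Thus $g$ is onto, and \eqref{eqn:ls} is an
isomorphism.

It remains to find the rank, as in \cite{Sca}. Let $s_j$ be the rank of $\St_j(R)$, with
$s_0=s_1=1$. Let $\mu$ be the M\"obius function of the poset of all free summands of $R^n$.
Since $\mu$ is given by reduced Euler characteristics of open intervals,
Proposition \ref{prop:span} shows that $\mu(M,R^n)=(-1)^{n-j}s_{n-j}$ for $M$ of rank $j$. There are
$q^{(k-1)j(n-j)}\binom nj_q$ such summands. The recursion is now the identity $\sum_M\mu(M,R^n)=0$.
\end{proof}

\subsection{The integers}\label{sec:proofA}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Theorem \ref{thm:O} gives surjectivity for all $m$. It also gives injectivity for $m=2,3,4$, since these
are prime powers for which every unit of $\Z/m$ is $\pm1$. Injectivity for $m=5$ is
\cite[Theorem A]{MPP}. We must find a nonzero element of the kernel for $m \geq 6$.

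\smallskip\noindent
\emph{Case 1: $n=2$.}
The module $\St_2(\Q)$ is the kernel of the augmentation $\Z[\mathbb P^1(\Q)] \to \Z$. By the long
exact sequence in group homology, the kernel of \eqref{eqn:ls} is the quotient of $\HH_1(\Gamma_2(m))$
by the images of the cusp stabilizers. This is the first homology of the compact modular curve of
level $m$. That curve has genus
\[1+\frac{m-6}{24m}\,\lvert\SL_2(\Z/m)\rvert\]
by \cite[\S 1.6]{Sh}, which is positive for $m \geq 6$.

\smallskip\noindent
\emph{Case 2: $n \geq 3$.}
Let $z \in \St_2(\Q)$ represent a nonzero element of the kernel from Case 1. Identify $\Q^2$ with
$\Span{e_1,e_2} \subset \Q^n$, and let $\tilde z \in \St_n(\Q)$ be the image of $z$ under the map
$\cA(x,y) \mapsto \cA(x,y,e_3,\ldots,e_n)$. By \eqref{eqn:apartment}, this map is the restriction of
a $\Gamma_2(m)$-equivariant map
\[\Z[\mathbb P^1(\Q)] \longrightarrow C_{n-2}(\cT_n(\Q)).\]
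The latter sends a line $\ell$ to the signed sum of the flags obtained by adjoining
$\ell,\Q^2,e_3,\ldots,e_n$ in any order in which $\ell$ precedes $\Q^2$. Since $z$ vanishes in
$\Z[\mathbb P^1(\Q)]_{\Gamma_2(m)}$, the class of $\tilde z$ lies in the kernel of \eqref{eqn:ls}.

To see that this class is nonzero, group the complete flags in a cycle according to their parts
$V_2 \subset \cdots \subset V_{n-1}$. This gives an equivariant map
\[\St_n(\Q) \longrightarrow \bigoplus_{V_2 \subset \cdots \subset V_{n-1}} \St(V_2),\]
where $\St(V_2)$ is the group of formal sums of lines in $V_2$ whose coefficients add to zero.
The stabilizer in $\Gamma_n(m)$ of the standard partial flag acts on $\Q^2$ through $\Gamma_2(m)$,
since an invertible integer matrix congruent to the identity modulo $m$ has determinant $1$.
Taking coinvariants and projecting to the orbit of that partial flag thus gives a map
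\[\St_n(\Q)_{\Gamma_n(m)} \longrightarrow \St_2(\Q)_{\Gamma_2(m)}.\]
Among the partial flags occurring in $\tilde z$, only the standard one has the standard reduction
modulo $m$. So this map sends the class of $\tilde z$ to the class of $z$, which is nonzero.
\end{proof}

\end{document}
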